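\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{construction}[thm]{Construction}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
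\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Non-linear group schemes over singular curves and surfaces]{Non-linear smooth affine group schemes over singular curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every flat affine group scheme of finite type over a regular ring of dimension at most two embeds in a general linear group. Simpson conjectured that such an embedding exists \'etale locally over any base. We show that this fails in characteristic zero over reduced curves and over normal surfaces. Over the quadric cone $ab=c^{2}$, we construct a smooth affine commutative group scheme of relative dimension two, with connected fibers, which has no non-trivial representation on a vector bundle. We also prove a converse to the embedding theorem: if all smooth affine group schemes over a reduced affine curve, or over an affine surface with quotient singularities, are \'etale locally linear, then the base is smooth.
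\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many constructions with an affine group scheme start by realizing it as a group of matrices. A group scheme over a ring $R$ is called \emph{linear} if it is isomorphic to a closed subgroup scheme of some $\GL_{r,R}$. The question of which flat affine group schemes of finite type are linear goes back to \cite[Exp.~XI, 4.3]{sga3}; see also \cite[Remark 2.3.3]{con14}. This paper concerns the way in which the answer depends on the singularities of $R$.

Consider first a noetherian regular ring $R$ of dimension at most two. Here every flat affine group scheme of finite type is linear (\cite[Exp.~VI$_{\mathrm{B}}$, Proposition 13.2]{sga3}; see also \cite[1.4.5]{bt84} and \cite{tho87}). The reason is that reflexive $R$-modules are projective.

Over singular rings, linearity is known for large classes of groups, such as reductive groups over noetherian normal rings (\cite{tho87,gil22}). The classical counterexample is a torus over a nodal curve (\cite[Exp.~X, 1.6 and Exp.~XI, 4.6]{sga3}). It is caused by infinite monodromy, and it disappears on an \'etale cover. Simpson conjectured that every flat affine group scheme of finite type is linear \'etale locally on the base (\cite[Conjecture 10.4.2]{sim99}).

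We show that a single ordinary double point on a surface is enough to destroy all representations of a group scheme. Let $k$ be an algebraically closed field of characteristic $0$.

\begin{mainthm}[Theorem \ref{cone thm}]\label{mainA}
Let $S=\Spec k[a,b,c]/(ab-c^{2})$. There is a smooth affine commutative group scheme $G$ over $S$, with connected fibers of dimension two, such that every representation of $G$ on a vector bundle is trivial. The same holds after base change to the henselization of $S$ at the vertex.
\end{mainthm}

Thus Simpson's conjecture fails over a normal base of the smallest possible dimension. It also fails at every non-normal point.

\begin{mainthm}[Theorem \ref{nonnormal thm}]\label{mainB}
Let $R$ be a reduced excellent $\bQ$-algebra, and $\fp$ be a prime such that $R_{\fp}$ is not normal. Then there is a smooth affine group scheme over $R$ which is not linear over the strict henselization $R_{\fp}^{\sh}$.
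\end{mainthm}

For the cusp, the example is a familiar group of relative dimension one: the smooth locus of the Weierstrass cubic $y^{2}=x^{3}+ax+b$ over the curve $4a^{3}+27b^{2}=0$. Combining Theorem \ref{mainB} with a general form of the construction in Theorem \ref{mainA}, we obtain a converse to the embedding theorem.

\begin{mainthm}[Corollary \ref{converse}]\label{mainC}
Let $X$ be a reduced affine scheme of finite type over $k$ of dimension at most two. Suppose that every normal singular point of $X$ is a quotient singularity; for a curve, this condition is empty. Then the following are equivalent.
\begin{enumerate}
\item $X$ is smooth.
\item Every flat affine group scheme of finite type over $X$ is linear.
\item Every smooth affine group scheme over $X$ is linear \'etale locally on $X$.
\end{enumerate}
\end{mainthm}

These results bear on the resolution property of algebraic stacks (\cite{tot04}). Normal separated surfaces have this property by Schr\"oer-Vezzosi (\cite{sv04}), and so do tame normal separated Deligne-Mumford surfaces by Mathur (\cite{mat21}). The classifying stack of the group in Theorem \ref{mainA} is a normal stack with affine diagonal, and a gerbe over an affine toric surface, but it is not even \'etale locally a quotient stack (Corollary \ref{stack cor}). In particular, it is not of global type in the sense of Rydh, who asked whether every quasi-compact stack with quasi-affine diagonal is of global type (see \cite[\S 4]{gs15}).

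We have not been able to remove the hypothesis on the singularities in Theorem \ref{mainC}.

\begin{ques}\label{open ques}
Is there a non-linear smooth affine group scheme over the henselization of every normal surface singularity over $k$?
\end{ques}

\begin{rem}
Theorem \ref{surface thm} gives a positive answer to Question \ref{open ques} for
\begin{enumerate}
\item all quotient singularities;
\item all rational singularities whose general hyperplane section has at least two branches;
\item cones over curves of any genus $p\geq 1$ polarized in degree at least $2p+1$.
\end{enumerate}
Our obstruction needs characteristic $0$ and a singular base. It says nothing about regular rings of dimension at least three.
\end{rem}

\begin{rem}
The July 2018 version of the preprint \cite{br18} asserts that flat affine group schemes of finite presentation with connected fibers are linear over any ring. Theorem \ref{mainA} contradicts this. In the proof of \cite[Theorem 4.1]{br18}, a coaction is defined by sums over a finite subset of a basis of $\cO(G)$, but its coassociativity is deduced from an identity in which the sums run over the whole basis.
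\end{rem}

The proof of Theorem \ref{mainA} has two parts, an obstruction and a construction. For the obstruction, let $G$ be a smooth group scheme over a local domain $A$ whose generic fiber is a torus. In a representation of $G$, two elements of $\Lie G$ act by commuting matrices $\Theta,\Theta'$ with entries in $A$. If $(a_{i},b_{i})$ are their joint eigenvalues, then
\[
\tr(d\Theta\wedge d\Theta')=\sum_{i}da_{i}\wedge db_{i}.
\]
The left side comes from a K\"ahler differential of $A$. The right side is determined by the sum of the squares of the weights of the representation. This is a positive semi-definite quadratic form, so the contributions of different weights cannot cancel. For a suitable $G$, the right side is therefore a non-zero multiple of one fixed $2$-form, whatever non-trivial representation is chosen. On a singular surface, that form need not come from a K\"ahler differential.

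For the construction, we prescribe the eigenvalues. We pass to a cover ramified along a divisor, and glue a split torus to a vector group along this divisor by means of the logarithm. The result descends to a smooth group scheme, although the cover need not be flat. Models of tori defined by truncated exponential series occur in the work of Sekiguchi-Suwa (\cite{ss90}), which builds on \cite{ww80}. Our gluing of a formal group scheme to a group scheme on the complement of a divisor is in the spirit of \cite{bl95}. Traces of differential forms of the above kind are also classical (\cite{ang81,lip87}). The new point is to combine them with the positivity of the weights.

Section \ref{sec2} reduces our problems to strictly henselian rings and establishes the obstruction. Section \ref{sec3} contains the construction and the resulting criterion for non-linearity. The main theorems are deduced in Section \ref{sec4}.

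\subsection*{Notation and conventions}\noindent
\begin{itemize}
\item The letter $k$ denotes an algebraically closed field of characteristic $0$. Differentials of $k$-algebras are taken relative to $k$.
\item A \emph{representation} of a group scheme $G$ over $R$ is a homomorphism $G\to \GL(V)$, where $V$ is a finite projective $R$-module. It is \emph{trivial} if this homomorphism is trivial.
\item The henselization of $k[x,y]$ at the origin is denoted by $k\{x,y\}$. A \emph{quotient singularity} is a singular point whose henselian local ring is isomorphic to $k\{x,y\}^{\Delta}$ for a finite subgroup $\Delta\subset \GL_{2}(k)$ without pseudo-reflections.
\end{itemize}

\section{Preliminaries on affine group schemes and trace forms}\label{sec2}

\subsection{Extension of smooth affine group schemes}

We show that a non-linear group over a strict henselization gives one over the original ring.

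\begin{lem}\label{extension lem}
Let $B$ be a noetherian ring, $h\in B$, and $H$ be a smooth affine group scheme over $B[1/h]$ whose Lie algebra is free. Then $H$ extends to a smooth affine group scheme over $B$.
\end{lem}

\begin{proof}
Let $I\subset \cO(H)$ be the augmentation ideal. Choose algebra generators $z_{1},\dots,z_{m}\in I$ of $\cO(H)$ such that $z_{1},\dots,z_{d}$ give a basis of $I/I^{2}$ and $z_{j}\in I^{2}$ for $j>d$. Write $\cO(H)=B[1/h][z]/J$. For $j>d$, the ideal $J$ contains a polynomial $F_{j}\equiv z_{j} \bmod (z)^{2}$. The scheme defined by the $F_{j}$ is smooth of relative dimension $d$ along the zero section, so it coincides with $H$ near that section. Hence there is $e\in 1+(z)$ with $eJ\subset (F_{d+1},\dots,F_{m})$. The multiplication and the inversion of $H$ are given by polynomials
\[
\mu_{i}\equiv z_{i}+z_{i}' \bmod (z,z')^{2},\qquad \iota_{i}\equiv -z_{i} \bmod (z)^{2}.
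\]

Since $B$ is noetherian, the map $B\to B[1/h]\times B/h^{n}$ is injective for some $n\geq 1$. The same then holds for every flat $B$-algebra. Replace the coordinates $z_{i}$ by $h^{-N}z_{i}$, and divide $F_{j},\mu_{i},\iota_{i}$ by $h^{N}$. For large $N$, the non-linear coefficients of $F_{j},\mu_{i},\iota_{i}$ and the non-constant coefficients of $e$ lie in the image of $h^{n}B$. We lift them to $h^{n}B$.

Let $Z\subset \bA^{m}_{B}$ be defined by the $F_{j}$. It is covered by the open subsets $D(h)$ and $D(e)$. Let $\cH\subset Z$ be the closed subscheme which equals $H$ on $D(h)$ and equals $Z$ on $D(e)$. Then $\cH$ is affine, and it is smooth over $B$ by the Jacobian criterion at the points where $h=0$. Modulo $h^{n}$, it is $\bA^{d}$, and $\mu,\iota$ are addition and negation.

It remains to see that $\mu$, $\iota$ and the zero section factor through $\cH$ and satisfy the group axioms. These are identities in flat $B$-algebras. They hold after inverting $h$ and modulo $h^{n}$, so they hold.
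\end{proof}

\begin{prop}\label{transfer}
Let $R$ be a noetherian ring and $\fp$ be a prime. Suppose that there is a non-linear smooth affine group scheme $H$ over $R_{\fp}^{\sh}$. Then there is a smooth affine group scheme over $R$ which is not linear over $R_{\fp}^{\sh}$.
\end{prop}

\begin{proof}
The group $H$ descends to a smooth affine group scheme with free Lie algebra over an \'etale $R$-algebra $R_{1}$ mapping to $R_{\fp}^{\sh}$. By the local structure of \'etale algebras, we may assume that $R_{1}=B[1/h]$, where $B$ is the quotient of $R[x]$ by a monic polynomial. Lemma \ref{extension lem} extends this group to a smooth affine group scheme $\cH$ over $B$.

Since $B$ is finite free over $R$, the Weil restriction $G\coloneqq \mathrm{Res}_{B/R}\cH$ is smooth and affine (\cite[\S 7.6]{blr90}). The map $B\to R_{\fp}^{\sh}$ defines a section of $\Spec(B\otimes_{R}R_{\fp}^{\sh})$ lying in the \'etale locus, so this section is open and closed. Therefore $H$ is a direct factor of $G\otimes_{R}R_{\fp}^{\sh}$, and the latter is not linear.
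\end{proof}

\subsection{Trace forms of representations}

\begin{lem}\label{trace lem}
Let $L$ be a field containing $k$. Let $\Theta,\Theta'\in M_{r}(L)$ be simultaneously diagonalizable, with joint eigenvalues $(a_{i},b_{i})$ for $1\leq i\leq r$. Then
\[
\sum_{i,j}d\Theta_{ij}\wedge d\Theta'_{ji}=\sum_{i}da_{i}\wedge db_{i}\quad \text{in } \Omega^{2}_{L}.
\]
\end{lem}

\begin{proof}
Write $\Theta=PDP^{-1}$ and $\Theta'=PD'P^{-1}$ with $D,D'$ diagonal. Then
\[
\tr(\Theta\, d\Theta')=\tr(D\,dD')+\tr(D\,[P^{-1}dP,D']).
\]
The last term vanishes because $D$ and $D'$ commute. Hence $\tr(\Theta\,d\Theta')=\sum a_{i}\,db_{i}$, and we apply $d$.
\end{proof}

Let $A$ be a domain containing $k$, with fraction field $K$. Let $L/K$ be a finite Galois extension with group $\Gamma$.

\begin{dfn}
An element of $\Omega^{2}_{L}$ is \emph{K\"ahler on $A$} if it lies in the image of $\Omega^{2}_{A}\to \Omega^{2}_{L}$.
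\end{dfn}

Let $T$ be a torus over $K$ split by $L$, with cocharacter lattice $Y$. Put $Y_{k}\coloneqq Y\otimes k$. We have $\Lie T=(Y_{k}\otimes_{k}L)^{\Gamma}$.

\begin{dfn}
Let $V$ be a representation of $T$, with weights $\lambda_{1},\dots,\lambda_{r}\colon Y\to \bZ$ counted with multiplicity. The \emph{weight form} of $V$ is
\[
Q_{V}(y,y')\coloneqq \sum_{i}\lambda_{i}(y)\lambda_{i}(y').
\]
We extend it $k$-bilinearly to $Y_{k}$. For $\xi=\sum y_{i}\otimes a_{i}$ and $\xi'=\sum y'_{j}\otimes b_{j}$ in $Y_{k}\otimes_{k}L$, we put
\[
Q_{V}(d\xi\wedge d\xi')\coloneqq \sum_{i,j}Q_{V}(y_{i},y'_{j})\,da_{i}\wedge db_{j}\in \Omega^{2}_{L}.
\]
\end{dfn}

The form $Q_{V}$ is $\Gamma$-invariant and positive semi-definite on $Y$. It vanishes only if $V$ is trivial, and it is positive definite if $V$ is faithful.

\begin{prop}\label{obstruction}
Suppose that $A$ is local. Let $G$ be a smooth affine group scheme over $A$ with generic fiber $T$, and $V$ be a representation of $G$. Then $Q_{V}(d\xi\wedge d\xi')$ is K\"ahler on $A$ for all $\xi,\xi'\in \Lie G$.
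\end{prop}

\begin{proof}
In a basis of $V$, the elements $\xi,\xi'$ act by matrices $\Theta,\Theta'\in M_{r}(A)$. Over $L$, they are simultaneously diagonalizable with joint eigenvalues $(\lambda_{i}(\xi),\lambda_{i}(\xi'))$. Lemma \ref{trace lem} gives $Q_{V}(d\xi\wedge d\xi')=\sum_{i,j} d\Theta_{ij}\wedge d\Theta'_{ji}$.
\end{proof}

\section{Additive degeneration of tori}\label{sec3}

In this section, we construct models of tori with a prescribed Lie algebra (Proposition \ref{model}), and turn Proposition \ref{obstruction} into a criterion which involves only the base ring (Proposition \ref{criterion}).

\subsection{Models with prescribed Lie algebra}

Let $R$ be a noetherian normal domain containing $\bQ$, with fraction field $K$, and let $0\neq f\in R$.

\begin{dfn}
An \emph{$f$-cover} of $R$ is a triple $(R',\Gamma,\pi)$ with the following properties:
\begin{itemize}
\item $R'$ is the normalization of $R$ in a finite Galois extension of $K$ with group $\Gamma$;
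\item $R'[1/f]$ is \'etale over $R[1/f]$;
\item $\pi\in R'$ satisfies $\pi^{n}=f$ for some $n\geq 1$.
\end{itemize}
\end{dfn}

The ring $R'$ is finite over $R$, but it need not be flat. The group $\Gamma$ multiplies $\pi$ by roots of unity, so it preserves the ideal $\pi R'$. A lattice $Y$ with an action of $\Gamma$ is the cocharacter lattice of a torus $T$ over $R[1/f]$, and $\Lie T=(Y\otimes R'[1/f])^{\Gamma}$.

\begin{prop}\label{model}
Let $(R',\Gamma,\pi)$, $Y$ and $T$ be as above. Let $\xi_{1},\dots,\xi_{d}$ be a basis of $\Lie T$ contained in $Y\otimes \pi R'$. Then $T$ extends to a smooth affine commutative group scheme $G$ over $R$ with connected fibers such that $\Lie G=\bigoplus_{i}R\xi_{i}$.
\end{prop}

\begin{proof}
\emph{Step 1: a scheme over $R'$.} Choose a basis of $Y$, and write the matrix with columns $\xi_{i}$ as $\pi M$, where $M\in M_{d}(R')$. Since $M$ is invertible over $R'[1/\pi]$, there is $N\geq 1$ with $\pi^{N-1}M^{-1}\in M_{d}(R')$. For a vector $w=(w_{i})$, let $\ell(w)$ be the vector with entries $\sum_{j=1}^{N}(-\pi)^{j-1}w_{i}^{j}/j$. Put $t_{i}\coloneqq 1+\pi w_{i}$ and
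\[
B'\coloneqq R'[w_{1},\dots,w_{d},x_{1},\dots,x_{d},t_{1}^{-1},\dots,t_{d}^{-1}]/(\ell(w)-Mx),\qquad G'\coloneqq \Spec B'.
\]
After inverting $\pi$, this is the split torus $T\otimes R'[1/f]$ with coordinates $t_{i}$. Since $\ell(w)\equiv w \bmod \pi$, the Jacobian criterion shows that $G'$ is also smooth over $R'$ along $\pi=0$. Moreover, $B'/\pi=(R'/\pi)[x_{1},\dots,x_{d}]$.

\emph{Step 2: the group law and the action of $\Gamma$.} Let $C$ be a smooth $R'$-algebra, with $\pi$-adic completion $\widehat{C}$. Both rings are $\pi$-torsion free. Put $U(C)\coloneqq C^{\times}\cap(1+\pi C)$. As $C$ contains $\bQ$, the logarithm is a homomorphism $U(C)\to \pi\widehat{C}$. For $w\in C^{d}$, we have
\begin{equation}\label{log cong}
\pi^{-1}\log(1+\pi w)\equiv \ell(w) \bmod \pi^{N}\widehat{C}^{d}.
\end{equation}
Since $MC^{d}$ contains $\pi^{N-1}C^{d}$, it follows that
\[
G'(C)=\Bigl\{t\in Y\otimes U(C) \Bigm| \log t\in \sum_{i}\widehat{C}\xi_{i}\Bigr\}
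\]
as a subset of $T(C[1/f])$. This is a subgroup. By Yoneda's lemma in the category of smooth affine $R'$-schemes, $G'$ is a commutative group scheme. The description involves only $Y$, the $\Gamma$-stable ideal $\pi R'$ and the $\Gamma$-invariant elements $\xi_{i}$. Hence the semi-linear action of $\Gamma$ on $T\otimes R'[1/f]$ extends to $G'$.

\emph{Step 3: invariant coordinates.} Let $t\in Y\otimes U(B')$ be the tautological point, and write $\log t=\sum z_{i}\xi_{i}$ with uniquely determined $z_{i}\in \widehat{B'}$. The elements $t$ and $\xi_{i}$ are $\Gamma$-invariant, so the $z_{i}$ are $\Gamma$-invariant. By \eqref{log cong} and the choice of $N$, we have $z_{i}\equiv x_{i} \bmod \pi$. Thus the $z_{i}$ define a $\Gamma$-equivariant map from a polynomial ring
\begin{equation}\label{mod f}
(R'/f)[z_{1},\dots,z_{d}]\to B'/f.
\end{equation}
It is a map of flat $R'/f$-algebras which is an isomorphism modulo the nilpotent element $\pi$. Therefore it is an isomorphism.

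\emph{Step 4: descent.} Put $B\coloneqq (B')^{\Gamma}$ and $G\coloneqq \Spec B$. By Noether's finiteness theorem, $B$ is of finite type over $R$. We have $B[1/f]=\cO(T)$. Taking $\Gamma$-invariants is exact, so \eqref{mod f} gives
\[
B/f=(R/f)[z_{1},\dots,z_{d}].
\]
Since $B$ is $f$-torsion free, the local criterion for flatness shows that $B$ is flat over $R$. The fibers of $G$ are tori or affine spaces. Hence $G$ is smooth with connected fibers.

The map $B\otimes_{R}R'\to B'$ is a map of $f$-torsion free rings. It is an isomorphism after inverting $f$, by Galois descent, and modulo $f$, by \eqref{mod f}. Therefore it is an isomorphism. By flatness, $B\otimes_{R}B=(B'\otimes_{R'}B')^{\Gamma}$, so the Hopf algebra structure of $B'$ descends to $B$.

Finally, the equations of $G'$ give $dt=\pi M\,dx$ at the unit section. Hence $\Lie G'=\bigoplus R'\xi_{i}$, and $\Lie G=(\Lie G')^{\Gamma}=\bigoplus R\xi_{i}$.
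\end{proof}

\subsection{A criterion for non-linearity}

\begin{prop}\label{criterion}
Let $A$ be a noetherian normal local domain containing $k$. Suppose that there are an $f$-cover $(A',\Gamma,\pi)$ of $A$ and elements $u,v\in \pi A'$ such that $du\wedge dv$ is $\Gamma$-invariant and is not K\"ahler on $A$. Then there is a smooth affine commutative group scheme over $A$, with connected fibers, none of whose representations is faithful on the generic fiber.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to irreducible representations of $\Gamma$.} Consider the equivariant $k$-linear map $a\otimes b\mapsto da\wedge db$ on $\pi A'\otimes_{k}\pi A'$. It sends the average of $u\otimes v$ over $\Gamma$ to $du\wedge dv$. The module $\pi A'$ is a direct sum of irreducible $k[\Gamma]$-modules. Hence there are irreducible submodules $W_{1},W_{2}\subset \pi A'$ and an invariant tensor in $W_{1}\otimes W_{2}$ whose image is not K\"ahler on $A$.

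By Schur's lemma, $W_{2}\cong W_{1}^{*}$, and this tensor spans $(W_{1}\otimes W_{2})^{\Gamma}$. It has the form $\sum_{j}a_{j}\otimes b_{j}$ for bases $(a_{j})$ of $W_{1}$ and $(b_{j})$ of $W_{2}$. Thus
\[
\omega\coloneqq \sum_{j}da_{j}\wedge db_{j}
\]
is not K\"ahler on $A$. The representations $W_{1},W_{2}$ are non-trivial, since otherwise the $a_{j}$ and $b_{j}$ would lie in $A$.

Put $\nu\coloneqq |\Gamma|$. By Brauer's theorem, there is a submodule $W\subset k[\Gamma]$ isomorphic to $W_{1}^{*}$ and defined over the cyclotomic field $\bQ(\mu_{\nu})\subset k$. Let $\overline{W}\subset k[\Gamma]$ be its complex conjugate, so that $\overline{W}\cong W_{2}^{*}$. Let $(e_{j})$ and $(e'_{j})$ be the bases of $W$ and $\overline{W}$ dual to $(a_{j})$ and $(b_{j})$. Then $\sum e_{j}\otimes a_{j}$ and $\sum e'_{j}\otimes b_{j}$ are $\Gamma$-invariant. Every invariant pairing $W\times \overline{W}\to k$ has the form $(e_{i},e'_{j})\mapsto c\,\delta_{ij}$ with $c\in k$.

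\emph{Step 2: the group.} The $A[1/f]$-module $P\coloneqq (\bZ[\Gamma]\otimes A'[1/f])^{\Gamma}\cong A'[1/f]$ is projective of rank $\nu$, and $P\otimes P\cong P^{\oplus \nu}$. So $\kappa\coloneqq [P]-\nu\in K_{0}(A[1/f])$ satisfies $\kappa^{2}=-\nu\kappa$. Classes of rank zero in $K_{0}$ of a commutative ring are nilpotent. Hence $\kappa$ is torsion, and $P^{\oplus m}$ is stably free for some $m\geq 1$. We can therefore choose $Y_{0}=\bZ[\Gamma]^{\oplus m}\oplus \bZ^{\oplus m'}$ such that $(Y_{0}\otimes A'[1/f])^{\Gamma}$ is free. Let $\xi_{3},\dots,\xi_{d}$ be a basis. After multiplying by a power of $f$, we may assume that it is contained in $Y_{0}\otimes \pi A'$.

Put $Y\coloneqq Y_{0}\oplus \bZ\epsilon_{1}\oplus \bZ\epsilon_{2}$, where $\Gamma$ fixes $\epsilon_{1}$ and $\epsilon_{2}$. Regard $W$ and $\overline{W}$ as subspaces of the first copy of $k[\Gamma]$ in $Y_{k}$, and set
\[
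\xi_{1}\coloneqq \sum_{j}e_{j}\otimes a_{j}+\epsilon_{1}\otimes f,\qquad \xi_{2}\coloneqq \sum_{j}e'_{j}\otimes b_{j}+\epsilon_{2}\otimes f.
\]
Then $\xi_{1},\dots,\xi_{d}$ is a basis of $(Y\otimes A'[1/f])^{\Gamma}$ contained in $Y\otimes \pi A'$. Let $G$ be the group scheme given by Proposition \ref{model}.

\emph{Step 3: positivity.} Suppose that a representation $V$ of $G$ is faithful on the generic fiber. Then $Q_{V}$ is positive definite on $Y$. So $Q_{V}(e,\overline{e})\neq 0$ for every non-zero $e\in W$ with coordinates in $\bQ(\mu_{\nu})$. Hence $Q_{V}(e_{i},e'_{j})=c\,\delta_{ij}$ with $c\neq 0$. Since $W$ and $\overline{W}$ are irreducible and non-trivial, they are orthogonal to $\epsilon_{1}$ and $\epsilon_{2}$. Since also $df\wedge df=0$, we get
\[
Q_{V}(d\xi_{1}\wedge d\xi_{2})=c\,\omega.
\]
This contradicts Proposition \ref{obstruction}.
\end{proof}

\begin{cor}\label{kummer criterion}
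Let $A$ be a noetherian normal local domain containing $k$. Let $f,g\in A$ be non-zero elements such that $g$ divides $f^{n}$ for some $n\geq 1$. If $df\wedge dg/g$ is not K\"ahler on $A$, then the conclusion of Proposition \ref{criterion} holds.
\end{cor}

\begin{proof}
Adjoin $\pi\coloneqq f^{1/3}$ and $\alpha\coloneqq g^{1/3n}$ to $\Frac A$. Since $g$ is a unit in $A[1/f]$, this defines an $f$-cover $(A',\Gamma,\pi)$. The element $\beta\coloneqq \pi/\alpha$ lies in $A'$ because $\beta^{3n}=f^{n}/g$. Put $u\coloneqq \pi\beta$ and $v\coloneqq \pi\alpha$. Then $uv=f$, and
\[
du\wedge dv=df\wedge \frac{dv}{v}=\frac{1}{3n}\,df\wedge \frac{dg}{g}. \qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec4}

\subsection{The quadric cone}

\begin{thm}\label{cone thm}
Let $R=k[a,b,c]/(ab-c^{2})$, and let $A$ be its henselization at the vertex. There is a smooth affine commutative group scheme $G$ over $R$, with connected fibers of dimension two, such that all representations of $G$ and of $G_{A}$ are trivial.
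\end{thm}

\begin{proof}
Identify $R$ with $k[x^{2},xy,y^{2}]$. Put $R'\coloneqq k[\alpha,\beta]$, where $\alpha^{3}=x$ and $\beta^{3}=y$. The group
\[
\Gamma\coloneqq \{(\zeta,\eta)\in \mu_{6}\times \mu_{6}\mid \zeta^{3}=\eta^{3}\}
\]
acts on $R'$ by $(\alpha,\beta)\mapsto (\zeta\alpha,\eta\beta)$, with ring of invariants $R$. With $f\coloneqq xy$ and $\pi\coloneqq \alpha\beta$, the triple $(R',\Gamma,\pi)$ is an $f$-cover.

The elements $u\coloneqq \alpha\beta^{2}$ and $v\coloneqq \alpha^{2}\beta$ lie in $\pi R'$ and are units in $R'[1/f]$. The group $\Gamma$ acts on them through $\chi$ and $\chi^{-1}$, where $\chi(\zeta,\eta)=\zeta\eta^{2}$ is a character of order $6$. We have
\[
du\wedge dv=-3\alpha^{2}\beta^{2}\,d\alpha\wedge d\beta=-\tfrac{1}{3}\,dx\wedge dy.
\]

Let $Y$ be the ring of Eisenstein integers, on which $\Gamma$ acts through multiplication by $\chi$. Then $Y_{k}$ has a basis $e,e'$ of eigenvectors with characters $\chi^{-1},\chi$. The elements $\xi_{1}\coloneqq e\otimes u$ and $\xi_{2}\coloneqq e'\otimes v$ form a basis of $(Y\otimes R'[1/f])^{\Gamma}$ contained in $Y\otimes \pi R'$. Let $G$ be the group scheme given by Proposition \ref{model}.

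Let $V$ be a representation of $G_{A}$. The ring $A\otimes_{R}R'=k\{\alpha,\beta\}$ is a domain, so the Galois group of the cover is still $\Gamma$ over $\Frac A$. Hence $Q_{V}$ is $\Gamma$-invariant. As $\chi^{2}\neq 1$, this gives $Q_{V}(e,e)=Q_{V}(e',e')=0$. By Proposition \ref{obstruction}, the form
\[
Q_{V}(d\xi_{1}\wedge d\xi_{2})=-\tfrac{1}{3}\,Q_{V}(e,e')\,dx\wedge dy
\]
is K\"ahler on $A$. The elements of $A\subset k\{x,y\}$ have no linear terms. So every K\"ahler $2$-form is $\phi\,dx\wedge dy$ with $\phi\in (x,y)^{2}$, and therefore $Q_{V}(e,e')=0$.

We conclude that $Q_{V}=0$, so $V$ is trivial on the generic fiber. Since $G_{A}$ is flat, $V$ is trivial. The assertion over $R$ follows because $\cO(G)\to \cO(G_{A})$ is injective.
\end{proof}

\begin{cor}\label{stack cor}
Let $G$ be as in Theorem \ref{cone thm}. Let $\cU\to BG$ be a representable \'etale morphism whose image contains the point over the vertex. Then $\cU$ is not the quotient of an algebraic space by a general linear group.
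\end{cor}

\begin{proof}
Write $\cU=[U/G]$, where $U$ is an algebraic space \'etale over $R$. There is an $R$-morphism $\Spec A\to U$. Its stabilizer is an open subgroup scheme of $G_{A}$, hence equals $G_{A}$ because the fibers are connected. We obtain a representable morphism $BG_{A}\to \cU$. A representable morphism $\cU\to B\GL_{r}$ would then give a representation of $G_{A}$ with trivial kernel, contrary to Theorem \ref{cone thm}.
\end{proof}

\subsection{Non-normal rings}

We use two group schemes, one over the cusp and one over the node.

\begin{construction}[The group over the cusp]\label{cusp group}
Over $\bQ[t^{2},t^{3}]$, consider the projective Weierstrass cubic
\[
y^{2}=x^{3}-3t^{2}x+2t^{3}.
\]
Its smooth locus $G^{\mathrm{cusp}}$ is a smooth commutative group scheme whose unit section is the point at infinity (see \cite{del75}). The function $\tau\coloneqq x/y$ is a coordinate along this section. Let $\theta$ be the generator of $\Lie G^{\mathrm{cusp}}$ dual to $d\tau$.

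Over $\bQ[t]$, the right side of the equation is $(x-t)^{2}(x+2t)$. The parametrization $x=m^{2}-2t$, $y=m(m^{2}-3t)$ identifies the smooth locus with the complement of $m^{2}=3t$ in $\bP^{1}$. This scheme is affine, and it is finite and surjective over $G^{\mathrm{cusp}}$. So $G^{\mathrm{cusp}}$ is affine by Chevalley's theorem.
\end{construction}

\begin{lem}\label{cusp lem}
Let $F$ be a field of characteristic $0$ and $t\in F$. In a faithful representation of the corresponding fiber $G^{\mathrm{cusp}}_{F}$, we have $\tr(\theta^{2})=Nt$ for some integer $N>0$.
\end{lem}

\begin{proof}
If $t=0$, the group is $\bG_{a}$ and $\theta$ acts nilpotently. If $t\neq 0$, we may assume that $3t=s^{2}$ with $s\in F$. The function $(m+s)/(m-s)=1+2s\tau+\cdots$ is an isomorphism of pointed curves onto $\bG_{m}$, hence an isomorphism of groups. So the eigenvalues of $\theta$ are $2sn_{i}$, where the weights $n_{i}\in \bZ$ are not all zero. We take $N=12\sum n_{i}^{2}$.
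\end{proof}

\begin{construction}[The group over the node]\label{node group}
Over $\bQ[a]$, let
\[
H\coloneqq \Spec \bQ[a][p,q,r,s,(ps-aqr)^{-1}],
\]
with the group law given by multiplying the matrices $\left(\begin{smallmatrix}p&aq\\ r&s\end{smallmatrix}\right)$. It is a smooth affine group scheme, isomorphic to $\GL_{2}$ where $a\neq 0$. It has the character $\det=ps-aqr$, and the scalar matrices form a central subgroup $\bG_{m}$.

On the fiber $H_{0}$ at $a=0$, the function $p/s$ is a character which is trivial on the scalars. Hence $\sigma(g)\coloneqq (p/s)(g)\cdot g$ is an automorphism of $H_{0}$ fixing the scalars. It satisfies $\sigma^{*}(ps)=p^{3}s^{-1}$.

Take a copy of $H$ over each branch of $\Spec\bQ[a,b]/(ab)$, and glue the two copies along $\sigma$. Flat modules on the two branches glue to a flat module on the union, and this is an equivalence of categories compatible with tensor products (\cite[Th\'eor\`eme 2.2]{fer03}). So we obtain a flat affine group scheme $G^{\mathrm{node}}=\Spec B$ with a central subgroup $\bG_{m}$. Choose a finitely generated subalgebra $B_{0}\subset B$ surjecting onto both $B/a$ and $B/b$. Since $ab=0$, we have $aB=aB_{0}$, and so $B=B_{0}$. Hence $G^{\mathrm{node}}$ is of finite type, and it is smooth because its fibers are smooth.
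\end{construction}

\begin{thm}\label{nonnormal thm}
Let $R$ be a reduced excellent $\bQ$-algebra, and $\fp$ be a prime such that $R_{\fp}$ is not normal. Then there is a smooth affine group scheme over $R$ which is not linear over $R_{\fp}^{\sh}$.
\end{thm}

\begin{proof}
Let $\fq\subset \fp$ be minimal among the primes at which $R$ is not normal, and put $A\coloneqq R_{\fq}^{\sh}$. There is an $R$-algebra map $R_{\fp}^{\sh}\to A$. By Proposition \ref{transfer}, it suffices to find a non-linear smooth affine group scheme over $A$.

Normalization commutes with strict henselization. So the normalization $\overline{A}$ of $A$ is finite over $A$, and $\overline{A}/A$ is non-zero and of finite length. We have $\overline{A}=\prod_{i=1}^{l}A_{i}$, where each $A_{i}$ is a local domain of positive dimension with the same residue field as $A$. Let $\fn$ be the Jacobson radical of $\overline{A}$. Some power of $\fn$ is contained in $A$.

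Suppose first that $\fn\not\subset A$. Let $e\geq 1$ be maximal such that $I\coloneqq \fn^{e}$ is not contained in $A$. Choose $t=(t_{i})\in I\setminus A$ with as few non-zero components as possible. We may assume that $t_{1}\neq 0$. Since $I^{2}\subset A$, we have $t^{2},t^{3}\in A$, and we can pull back $G^{\mathrm{cusp}}$ to $A$.

If this pullback is linear, then Lemma \ref{cusp lem} gives integers $N_{i}>0$ with
\[
(N_{i}t_{i})_{i}=\tr(\theta^{2})\in A.
\]
The element $(N_{i}t_{i})_{i}-N_{1}t$ lies in $I$ and has fewer non-zero components than $t$. So it lies in $A$. It follows that $N_{1}t\in A$, which contradicts $t\notin A$.

Suppose now that $\fn\subset A$. Since $A\neq \overline{A}$, we have $l\geq 2$. Choose non-zero elements $a\in \fn\cap A_{1}$ and $b\in \fn\cap A_{2}$. They lie in $A$ and satisfy $ab=0$, so we can pull back $G^{\mathrm{node}}$ to a group scheme $G$ over $A$.

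Let $\psi$ be a character of $G$. For $i=1,2$, the group $G_{A_{i}}$ is flat with generic fiber $\GL_{2}$, so $\psi$ restricts to $\det^{c_{i}}$ for some $c_{i}\in \bZ$. Comparing the two restrictions on the closed fiber gives
\[
(ps)^{c_{1}}=(p^{3}s^{-1})^{c_{2}}.
\]
Hence $c_{1}=c_{2}=0$, and $\psi$ is trivial on the central $\bG_{m}$.

Now let $V=\bigoplus V_{n}$ be a representation of $G$, decomposed by the weights of the central $\bG_{m}$. Then $\det V_{n}$ is a character of $G$ of weight $n\rk V_{n}$. So $V_{n}=0$ for $n\neq 0$. Thus $\bG_{m}$ acts trivially in every representation, and $G$ is not linear.
\end{proof}

\subsection{Normal surfaces}

\begin{thm}\label{surface thm}
Let $(A,\fm)$ be the henselian local ring of a normal surface over $k$ at a singular point of one of the following types.
\begin{enumerate}
\item A quotient singularity.
\item A rational singularity such that the divisor of a general element of $\fm$ is reducible.
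\item The vertex of $\Spec\bigoplus_{n\geq 0}H^{0}(C,H^{\otimes n})$, where $C$ is a smooth projective curve of genus $p\geq 1$ and $H$ is a line bundle of degree $d\geq 2p+1$.
\end{enumerate}
Then there is a smooth affine commutative group scheme over $A$, with connected fibers, none of whose representations is faithful on the generic fiber.
\end{thm}

\begin{proof}
Throughout, we use that $\Omega^{2}_{A}$ is generated by the forms $d\phi\wedge d\psi$ with $\phi,\psi\in \fm$.

(1) Write $A=P^{\Delta}$, where $P=k\{x,y\}$. Suppose first that $\Delta$ is an abelian subgroup of $\SL_{2}(k)$. We may assume that it is diagonal, of order $n\geq 2$. For $f=xy$ and $g=x^{n}$, we have $df\wedge dg/g=-n\,dx\wedge dy$. This is not K\"ahler on $A$ because $\fm\subset (x,y)^{2}$. So Corollary \ref{kummer criterion} applies.

In the other cases, we claim that there is a non-constant homogeneous polynomial $w$ such that $w\,dx\wedge dy$ is $\Delta$-invariant and is not K\"ahler on $A$.

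Suppose that $\Delta\subset \SL_{2}(k)$ is non-abelian. Let $w$ be a non-zero homogeneous invariant of the smallest positive degree $\delta$. A finite subgroup of $\SL_{2}(k)$ fixing a non-zero linear or quadratic form is diagonalizable, so $\delta\geq 3$. The coefficient of a K\"ahler $2$-form lies in $(x,y)^{2\delta-2}$. Since $2\delta-2>\delta$, the claim holds.

Suppose that $\Delta\not\subset \SL_{2}(k)$. Let $w\neq 0$ be homogeneous of the smallest degree such that $w\,dx\wedge dy$ is invariant. It is not constant. Moreover $w\notin \fm P$: otherwise we could write $w=\sum \phi_{i}w_{i}$ with $\phi_{i}$ homogeneous invariants of positive degree, and averaging the forms $w_{i}\,dx\wedge dy$ would contradict minimality. So it is enough to show that the Jacobian $J(\phi,\psi)$ lies in $\fm P$ for all $\phi,\psi\in \fm$.

Adding elements of $\fm^{2}$ to $\phi$ and $\psi$ does not change $J(\phi,\psi)$ modulo $\fm P$. By prime avoidance, we may therefore assume that $\phi,\psi$ is a system of parameters. Then $P/(\phi,\psi)$ is an artinian complete intersection of characteristic $0$, and $J(\phi,\psi)$ spans its socle (\cite{ss75}). In particular, $J(\phi,\psi)$ belongs to every non-zero ideal of this ring. The image of $\fm P$ is non-zero, since otherwise averaging would give $\fm=(\phi,\psi)A$ and $A$ would be regular. This proves the claim.

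Put $f\coloneqq w^{|\Delta|}\in \fm$ and $\pi\coloneqq \sqrt{w}$. The field $(\Frac P)(\pi)$ is Galois over $\Frac A$, being the compositum of $\Frac P$ and a Kummer extension. Since $\Delta$ acts freely away from the origin, this field defines an $f$-cover. By Euler's identity,
\[
d(\pi x)\wedge d(\pi y)=\Bigl(1+\frac{\deg w}{2}\Bigr)\,w\,dx\wedge dy.
\]
So Proposition \ref{criterion} applies.

For (2) and (3), we use the following bound. Let $E$ be an exceptional curve on a resolution of $\Spec A$, with local equation $s$, and let $z\geq 1$ be the order of $\fm$ along $E$. A form $d(s^{z}\phi)\wedge d(s^{z}\psi)$ with $\phi,\psi$ regular is divisible by $s^{2z-1}$. Hence a $2$-form of order $z-1$ along $E$ is not K\"ahler on $A$.

(2) On the minimal resolution, $\fm$ generates an invertible ideal $\cO(-Z)$ (\cite[Theorem 4]{art66}). By Bertini's theorem, and since $A$ is henselian, a general $f\in \fm$ has divisor $Z+C_{1}+\cdots+C_{l}$, where the $C_{i}$ are disjoint prime divisors meeting the exceptional locus transversally at smooth points. By assumption, $l\geq 2$.

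The divisor class group of a rational singularity is finite (\cite[Proposition 17.1]{lip69}). So there is $g\in A$ whose divisor on $\Spec A$ is $nC_{1}$ for some $n\geq 1$. Then $f^{n}/g$ lies in $A$. It vanishes along $C_{2}$, so it lies in $\fm$.

Let $E$ be the exceptional curve meeting $C_{1}$, and let $s,t$ be local equations of $E,C_{1}$ at their common point. Up to units, $f=s^{z}t$ and $g=s^{z'}t^{n}$. We have $z'<nz$ because $f^{n}/g\in \fm$. Therefore
\[
df\wedge \frac{dg}{g}=f\,(nz-z'+\varepsilon)\,\frac{ds\wedge dt}{st},
\]
where $\varepsilon$ is regular and vanishes at this point. This form has order $z-1$ along $E$, so Corollary \ref{kummer criterion} applies.

(3) Since $\mathrm{Pic}^{0}(C)$ is divisible, there is a line bundle $L$ of degree $p$ with $L^{\otimes d}\cong H^{\otimes p}$. By Riemann-Roch, $L\cong \cO(D)$ for an effective divisor $D$, and $h^{0}(H(-D))\geq 2$. Choose $D'\in |H(-D)|$ containing a point outside $D$. Let $f\in H^{0}(C,H)$ have divisor $D+D'$, and let $g\in H^{0}(C,H^{\otimes p})$ have divisor $d\cdot D$. Then $g$ divides $f^{d}$, and $h\coloneqq g/f^{p}$ is a non-constant rational function on $C$.

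The total space of $H^{-1}$ is a resolution whose exceptional curve $E$ is the zero section, and $z=1$. The form $df\wedge dg/g=df\wedge dh/h$ has order $0$ along $E$. So Corollary \ref{kummer criterion} applies.
\end{proof}

\begin{cor}\label{converse}
Let $X$ be a reduced affine scheme of finite type over $k$ of dimension at most two. Suppose that every normal singular point of $X$ is of one of the types in Theorem \ref{surface thm}. Then the following are equivalent.
\begin{enumerate}
\item $X$ is smooth.
\item Every flat affine group scheme of finite type over $X$ is linear.
\item Every smooth affine group scheme over $X$ is linear \'etale locally on $X$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication from (1) to (2) is the embedding theorem over regular rings of dimension at most two (\cite[Exp.~VI$_{\mathrm{B}}$, Proposition 13.2]{sga3}), and (2) clearly implies (3). Assume (3). Then every smooth affine group scheme over $X$ is linear over every strict henselization of $X$. By Theorem \ref{nonnormal thm}, $X$ is normal. By Theorem \ref{surface thm} and Proposition \ref{transfer}, $X$ has no singular point.
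\end{proof}

\end{document}
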